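\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[textwidth=158mm,textheight=235mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{criterion}{Criterion}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Infinite divisibility beyond log-convexity: Laplace transform ratios and criteria for non-monotone densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steutel proved in 1970 that a log-convex density $p$ on $(0,\infty)$ is infinitely divisible (ID). We prove that it is enough for $t^{-1/4}p(t)$ to be log-convex. For smooth densities, this is the single inequality $t^2(\log p)''\ge-1/4$. The new class is closed under mixing, contains non-monotone and non-differentiable densities, and contains a neighbourhood of every log-convex density. The exponent $1/4$ cannot be replaced by any number greater than $1/2$. The proof deforms $p$ into a gamma density and controls the L\'evy measure through a quadratic convolution inequality. We also prove a complete monotonicity (CM) theorem for ratios of Laplace transforms when $t^2(\log p)''$ is nondecreasing and at least $-1$, where the constant $-1$ is sharp. It gives criteria for self-decomposability (SD) and additive decomposition (AD) that apply to densities vanishing at the origin.
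\end{abstract}

\noindent{\small\textbf{Keywords.} Complete monotonicity; Laplace transforms; infinite divisibility; self-decomposability; log-convexity.}

\noindent{\small\textbf{2020 Mathematics Subject Classification.} Primary 60E07, 44A10; Secondary 26A48, 45D05.}

\section{Introduction}

A smooth function on $(0,\infty)$ is CM when it is nonnegative and its derivatives alternate in sign. By Bernstein's theorem \cite{Widder}, the CM functions are the Laplace transforms of positive measures on $[0,\infty)$. We write $F,G,P$ for the Laplace transforms of $f,g,p$, and $\widehat w$ for that of any other function or measure $w$.

Three basic properties of a probability density $p$ on $(0,\infty)$ are statements about ratios of such transforms \cite{SvH}. The density is ID if and only if $-P'/P$ is CM. It is SD if and only if $P(x)/P(\alpha x)$ is CM for all $\alpha\in(0,1)$. A density $p_2$ has an AD over $p_1$, meaning $X_2\overset d=X_1+Y$ with $Y\ge0$ independent of $X_1$, if and only if $P_2/P_1$ is CM. Since $P$ is rarely explicit, one wants conditions that can be read from $p$ itself.

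Few such conditions are known. In 1967, Goldie \cite{Goldie} and Steutel \cite{Steutel67} showed that CM densities are ID. In 1970, building on Kaluza's lemma \cite{Kaluza}, Steutel \cite{Steutel70} weakened the hypothesis to log-convexity; see also \cite[Theorem~51.4]{Sato}. In 1979, Bondesson \cite{Bondesson79} found the criterion that became the theory of hyperbolically completely monotone (HCM) densities \cite{Bondesson92}. In 1987, he gave a further condition for decreasing densities and used it for the half-Cauchy law \cite{Bondesson87}. In 1994, Kristiansen \cite{Kristiansen} proved Steutel's conjecture that $p$ is ID when $p(t)/t$ is CM; see \cite{Wang} for recent work in this circle of ideas. In 2026, Mao and Tian \cite{MT} proved that $F/G$ is CM when $g$ is log-convex and $f/g$ is nonnegative and nondecreasing. They deduced criteria for SD and AD, and noted that their hypotheses confine the applications to part of each parameter range.

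These criteria are of two kinds. The HCM criterion and Kristiansen's theorem allow densities that vanish at the origin, but they constrain derivatives of every order and force $p$ to be analytic in a half-plane. The criteria of \cite{Steutel70,Bondesson87,MT} need little regularity, but they apply only to nonincreasing densities. Can a condition of the second kind reach non-monotone densities? To state the question precisely, put
\[
\kappa_g(t)=t^2(\log g)''(t).
\]
This quantity is unaffected by exponential tilting and commutes with changes of scale, and Steutel's hypothesis is $\kappa_p\ge0$. We show that the threshold for ID lies strictly below $0$.

\begin{maintheorem}
Let $g>0$ on $(0,\infty)$, with $G(x)<\infty$ for all $x>0$. If $t^{-1/4}g(t)$ is log-convex, then
\begin{itemize}
\item[\textup{(i)}] $-G'/G$ is CM on $(0,\infty)$;
\item[\textup{(ii)}] $1/(x^2G(x))$ is CM on $(0,\infty)$.
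\end{itemize}
For every $c>1/2$, there is an integrable $g$ such that $t^{-c}g(t)$ is log-convex and \textup{(i)} fails.
\end{maintheorem}

The proofs for log-convex weights rest on the fact that $1/G$ is a Bernstein function. This fails when $g(0^+)=0$, because $1/G(x)$ then grows faster than $x$. Our argument instead follows the L\'evy density along a deformation that starts at a gamma density. We do not determine the optimal exponent, only that it lies in $[1/4,1/2]$.

When $\kappa_g$ is monotone, we can go further and obtain a ratio theorem with a sharp constant.

\begin{theorem}\label{thm:ratio}
Let $g>0$ be of class $C^2$ on $(0,\infty)$, with $\kappa_g$ nondecreasing and $\kappa_g\ge-1$. Let $f\ge0$, and suppose that $tf(t)/g(t)$ is convex and tends to $0$ as $t\downarrow0$. If $F$ and $G$ are finite on $(0,\infty)$, then $F/G$ is CM. The constant $-1$ cannot be lowered.
\end{theorem}

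The probabilistic consequences are as follows. Here $p,p_1,p_2$ are positive probability densities on $(0,\infty)$, of class $C^2$ whenever $\kappa$ is used.

\begin{criterion}[Infinite divisibility]\label{crit:ID}
If $t^{-1/4}p(t)$ is log-convex, and in particular if $\kappa_p\ge-1/4$, then $p$ is ID. The same holds if $\kappa_p$ is nondecreasing and $\kappa_p\ge-1$.
\end{criterion}

\begin{criterion}[Self-decomposability]\label{crit:SD}
If $\kappa_p$ is nondecreasing, $\kappa_p\ge-1$, and $t^2p'(t)/p(t)$ is concave, then $p$ is SD.
\end{criterion}

\begin{criterion}[Additive decomposition]\label{crit:AD}
If $\kappa_{p_1}$ is nondecreasing, $\kappa_{p_1}\ge-1$, and $tp_2(t)/p_1(t)$ is convex and tends to $0$ as $t\downarrow0$, then $p_2$ has an AD over $p_1$.
\end{criterion}

Section~2 contains the proofs. Section~3 treats mixtures and perturbations, and Section~4 treats a family of gamma densities with heavy tails. Section~5 gives further examples, a short proof of Kristiansen's theorem, and the limits of the method.

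\section{Main theorem and criteria}

We write $*$ for convolution on $[0,\infty)$ and $I^a$ for convolution with $t^{a-1}/\Gamma(a)$. We use freely that a pointwise limit of CM functions is CM. The following classical consequence of Herglotz's theorem is our source of positivity.

\begin{lemma}\label{lem:herglotz}
Let $\Phi$ be holomorphic for $\re s>0$ and real on $(0,\infty)$, with $\re\Phi\ge0$. Then $s^{-2}\Phi(s)$ is the Laplace transform of a nonnegative function.
\end{lemma}

\begin{proof}
The Herglotz--Nevanlinna representation \cite[Chapter~II]{Donoghue}, symmetrized, reads
\[
\Phi(s)=as+\int_{[0,\infty)}\frac{s}{s^2+\xi^2}\,\sigma(d\xi),
\]
with $a\ge0$, $\sigma\ge0$ and $\int(1+\xi^2)^{-1}\sigma(d\xi)<\infty$. Hence $s^{-2}\Phi(s)$ is the transform of $a+\int\xi^{-2}(1-\cos\xi t)\,\sigma(d\xi)$, where the integrand is $t^2/2$ at $\xi=0$.
\end{proof}

\subsection{Proof of the main theorem}

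Write $g(t)=t^{1/4}m(t)$ with $m$ log-convex. Since $G$ is finite on $(0,\infty)$, the function $m$ is nonincreasing. Moreover, $\log m$ is an increasing limit of maxima of finitely many of its supporting lines. Along this approximation, $G$ and $G'$ converge pointwise. To prove (i) and (ii), we may therefore assume that
\[
\mu:=-(\log m)'
\]
is a nonincreasing right-continuous step function with finitely many values. Let $\lambda_0$ be its largest value and $\lambda_1\ge0$ its smallest.

\emph{The deformation.} For $\lambda\in[\lambda_1,\lambda_0]$, define
\[
g_\lambda(t)=m(0)\,t^{1/4}\exp\Big(-\int_0^t\max\{\mu(u),\lambda\}\,du\Big),
\qquad b(\lambda)=\inf\{t\ge0:\mu(t)\le\lambda\}.
\]
Then $g_{\lambda_1}=g$, and $g_{\lambda_0}$ is a multiple of $t^{1/4}e^{-\lambda_0t}$. For $\lambda<\lambda_0$ we have $b(\lambda)>0$. Except at finitely many $\lambda$,
\[
-\partial_\lambda g_\lambda(t)=(t-b(\lambda))_+\,g_\lambda(t).
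\]
On $[b(\lambda),\infty)$, the function $e^{\lambda t}g_\lambda(t)$ is a multiple of $t^{1/4}$. Since $(t-b)_+t^{1/4}$ is convex, the distribution
\[
\psi_\lambda:=\Big(\frac d{dt}+\lambda\Big)^2\big[(t-b(\lambda))_+\,g_\lambda(t)\big]
\]
is a positive measure. It consists of an atom at $b(\lambda)$ and a bounded density.

The difference $g_\lambda-g_{\lambda_0}$ is continuous, piecewise smooth, and zero near the origin. Put $\gamma=m(0)\Gamma(5/4)$. Two integrations by parts give
\[
G_\lambda(s)=\gamma(s+\lambda_0)^{-5/4}+O(|s|^{-2}),\qquad \re s\ge1,
\]
uniformly in $\lambda$. Thus, in some half-plane $\re s\ge s_0$, we have $G_\lambda\ne0$ and
\[
\frac1{(s+\lambda)^2G_\lambda(s)}=\gamma^{-1}s^{-3/4}+O(|s|^{-3/2}).
\]
The error term is integrable on vertical lines. By Laplace inversion, the left side equals $\widehat{w_\lambda}(s)$, where
\begin{equation}\label{eq:wreg}
w_\lambda(t)=\frac{t^{-1/4}}{\gamma\,\Gamma(3/4)}+r(\lambda,t).
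\end{equation}
Here $r$ is continuous on $[\lambda_1,\lambda_0]\times[0,\infty)$ and is $O(e^{s_0t})$ uniformly in $\lambda$. Differentiation in $\lambda$ gives
\[
-\partial_\lambda\log G_\lambda=\widehat{\psi_\lambda}\,\widehat{w_\lambda},
\qquad
-\partial_\lambda\widehat{w_\lambda}=\frac{2\,\widehat{w_\lambda}}{s+\lambda}-\widehat{\psi_\lambda}\,\widehat{w_\lambda}^{\,2}.
\]
We integrate these identities from $\lambda$ to $\lambda_0$ and invert the transforms. With $e_\nu(t)=e^{-\nu t}$, we find that $-G_\lambda'/G_\lambda=\widehat{k_\lambda}$ for large $s$, where
\begin{equation}\label{eq:kflow}
k_\lambda(t)=\tfrac54e^{-\lambda_0t}+t\int_\lambda^{\lambda_0}(\psi_\nu*w_\nu)(t)\,d\nu,
\end{equation}
and that
\begin{equation}\label{eq:wflow}
w_\lambda(t)=w_{\lambda_0}(t)+\int_\lambda^{\lambda_0}\big(2\,e_\nu*w_\nu-\psi_\nu*w_\nu*w_\nu\big)(t)\,d\nu .
\end{equation}

The proof rests on the following inequality.

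\begin{lemma}\label{lem:key}
Let $\lambda\in[\lambda_1,\lambda_0)$ and $T>0$. If $w_\lambda\ge0$ and $k_\lambda\ge0$ on $(0,T]$, then
\[
\psi_\lambda*w_\lambda*w_\lambda\le2\,e_\lambda*w_\lambda\qquad\text{on }(0,T].
\]
\end{lemma}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}, assuming Lemma~\ref{lem:key}]
Fix $T>0$. Let $S$ be the set of $\lambda\in[\lambda_1,\lambda_0]$ such that $w_\nu>0$ on $(0,T]$ for all $\nu\in[\lambda,\lambda_0]$. Since $w_{\lambda_0}$ is a positive multiple of $t^{-1/4}e^{-\lambda_0t}$, the set $S$ is an interval containing $\lambda_0$. By \eqref{eq:wreg}, $t^{1/4}w_\lambda(t)$ is continuous on $[\lambda_1,\lambda_0]\times[0,T]$ and positive at $t=0$. Hence $S$ is relatively open.

If $\lambda\in S$, then \eqref{eq:kflow} gives $k_\nu\ge0$ on $(0,T]$ for all $\nu\in[\lambda,\lambda_0]$. Lemma~\ref{lem:key} and \eqref{eq:wflow} then give $w_\lambda\ge w_{\lambda_0}$ on $(0,T]$. This bound passes to limits, so $S$ is also closed. Thus $\lambda_1\in S$. As $T$ is arbitrary, $w_{\lambda_1}$ and $k_{\lambda_1}$ are nonnegative on $(0,\infty)$.

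The Laplace integral of a nonnegative function is singular at its abscissa of convergence, if that is finite \cite[Chapter~II, Theorem~5b]{Widder}. Since $G$ is analytic and positive on $(0,\infty)$, the identities
\[
-\frac{G'(x)}{G(x)}=\widehat{k_{\lambda_1}}(x),
\qquad
\frac1{x^2G(x)}=\Big(1+\frac{\lambda_1}x\Big)^2\,\widehat{w_{\lambda_1}}(x)
\]
hold for all $x>0$. Both right sides are CM.
\end{proof}

\emph{Normalization.} We turn to Lemma~\ref{lem:key}. Replacing $g_\lambda$ by $Ce^{\lambda t}g_\lambda$ multiplies $w_\lambda$, $k_\lambda$ and $\psi_\lambda$ by $C^{-1}e^{\lambda t}$, $e^{\lambda t}$ and $Ce^{\lambda t}$, respectively. We may therefore take $\lambda=0$, drop the index, and assume that
\[
g(t)=\frac{t^{1/4}m(t)}{\Gamma(5/4)},\qquad
\widehat w=\frac1{s^2G},\qquad \widehat k=-\frac{G'}G,
\]
where $m$ is convex and nonincreasing on $[0,\infty)$ and equals $1$ on $[b,\infty)$. Put
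\[
\phi(t)=\frac{(t-b)_+t^{1/4}}{\Gamma(5/4)},\qquad W=I^1w,
\]
so that $\psi=\phi''$. The inequality to be proved is
\begin{equation}\label{eq:key}
\psi*w*w\le2W .
\end{equation}
We first bound the quadratic term $w*w$ by a linear one, and then show that $W$ grows fast enough to absorb it.

\begin{lemma}\label{lem:sector}
Let $\Sigma=\{\rho e^{i\vartheta}:\rho\ge0,\ -7\pi/8\le\vartheta\le0\}$ and
\[
\Theta(s)=\int_0^1t^{1/4}(1-t)e^{-st}\,dt .
\]
Then $\Theta(s)\in\Sigma$ whenever $\re s\ge0$ and $\im s\ge0$.
\end{lemma}

\begin{proof}
The cone $\Sigma$ is an intersection of two half-planes, and $\Theta$ tends to $0$ at infinity in the quadrant. By the maximum principle, it suffices to consider the boundary of the quadrant. For $s\ge0$, and for $s=i\xi$ with $0<\xi\le7\pi/8$, the integrand itself lies in $\Sigma$.

Let $s=i\xi$ with $\xi>7\pi/8$. Deforming $[0,1]$ into the downward vertical rays from $0$ and $1$ gives
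\[
\Theta(s)=\Gamma(\tfrac54)\,s^{-5/4}\Big(1-\frac5{4s}\Big)+R,
\]
where
\[
|R|\le\int_0^\infty u(1+u^2)^{1/8}e^{-\xi u}\,du\le\xi^{-2}+\tfrac34\xi^{-4}\le1.1\,\xi^{-2}.
\]
The first term has modulus at least $0.9\,\xi^{-5/4}$ and argument in $(-5\pi/8,-3\pi/8)$. Since $\xi^{3/4}>2$, the ratio of $|R|$ to this modulus is less than $0.62<\sin(\pi/4)$. Adding $R$ thus changes the argument by less than $\pi/4$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
In the normalized setting, $w*w\le\frac65I^{3/4}w$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By convexity, $m(t)=1+\int(c-t)_+\,m''(dc)$, where $m''$ is a finite positive measure on $(0,b]$. Hence $G(s)=s^{-5/4}(1+q(s))$, with
\[
q(s)=\frac{s^{5/4}}{\Gamma(5/4)}\int c^{9/4}\,\Theta(cs)\,m''(dc).
\]
Thus $\widehat w=s^{-3/4}/(1+q)$, and the transform of $\frac65I^{3/4}w-w*w$ is $s^{-2}\Phi(s)$, where
\[
\Phi(s)=s^{1/2}\,\frac{1+6q(s)}{5(1+q(s))^2}.
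\]
By Lemma~\ref{lem:herglotz}, it is enough to show that $\Phi$ is holomorphic with $\re\Phi\ge0$ in the right half-plane.

In the closed first quadrant, Lemma~\ref{lem:sector} places $q(s)$ in the sector $-7\pi/8\le\arg q\le5\pi/8$. This sector is at a positive distance from $-1$. By conjugate symmetry, $\Phi$ is holomorphic in the right half-plane, continuous up to the boundary, and $O(|s|^{1/2})$. By the Phragm\'en--Lindel\"of theorem applied to $e^{-\Phi}$, it remains to check that $\re\Phi(i\xi)\ge0$ for $\xi>0$.

At such points $-\pi/4\le\arg q\le5\pi/8$. So we need
\[
H(q):=\re\frac{e^{i\pi/4}(1+6q)}{(1+q)^2}\ge0
\]
in this smaller sector. The function $H$ is harmonic there and vanishes at infinity, so only the two boundary rays need to be examined. For $q=\rho e^{-i\pi/4}$,
\[
|1+q|^4H(q)=\frac1{\sqrt2}+6\rho+\frac{11}{\sqrt2}\rho^2>0 .
\]
For $q=\rho e^{5\pi i/8}$, using $\rho^3\ge0.6\rho^2-0.09\rho$, we get
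\begin{align*}
|1+q|^4H(q)&=\frac1{\sqrt2}-\Big(6\cos\frac\pi8-2\sin\frac\pi8\Big)\rho+(6\sqrt2-1)\rho^2+6\rho^3\sin\frac\pi8\\
&\ge0.707-4.778\rho+7.485\rho^2+2.296\rho^3\\
&\ge0.707-4.985\rho+8.862\rho^2 .
\end{align*}
The last polynomial is positive, because $4.985^2<25<4\cdot0.707\cdot8.862$.
\end{proof}

\begin{lemma}\label{lem:growth}
In the normalized setting, suppose that $w\ge0$ and $k\ge0$ on $(0,T]$. Then $W(t)/t^2$ is nonincreasing on $(0,T]$, and
\begin{equation}\label{eq:growth}
W(x)\ge\frac{33}{40}\Big(\frac xy-\frac14\Big)^{1/4}W(y),\qquad 0<y\le x\le T.
\end{equation}
\end{lemma}

\begin{proof}
The identity $-\widehat w'=\widehat w\,(2/s-\widehat k)$ says that $tw=2W-w*k$. Hence $tw\le2W$, which is the first assertion.

For \eqref{eq:growth} we use only four facts: $W$ is positive and nondecreasing, $W/t^2$ is nonincreasing, $t^{-1/4}g$ is nonincreasing, and $W*g$ is proportional to $t^2$. They survive rescaling, so we may assume $y=1$ and $W(1)=1$. For $x\le2$, the right side of \eqref{eq:growth} is less than $1$ and there is nothing to prove.

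Let $x>2$, $\tau=x/2$ and $A=W(x)$. Then
\begin{equation}\label{eq:twoscales}
\int_0^xW(a)g(x-a)\,da=\tau^2\int_0^2W(a)g(2-a)\,da .
\end{equation}
For $a\in[0,1]$, we have $W(a)\ge a^2$ and
\[
g(x-a)\le(x-1)^{1/4}g(2-a)\le\tau^2g(2-a).
\]
For $a\in[1,x]$, we have $1\le W(a)\le A$. Define $W_+(a)=W_-(a)=a^2$ for $a\le1$, and $W_+(a)=A$, $W_-(a)=1$ for $a>1$. Then \eqref{eq:twoscales} implies
\[
\int_0^xW_+(a)g(x-a)\,da\ge\tau^2\int_0^2W_-(a)g(2-a)\,da .
\]
Replace $a$ by $\tau a$ on the left and use $g(\tau t)\le\tau^{1/4}g(t)$. This gives
\[
\int_0^2D(a)\,g(2-a)\,da\ge0,\qquad D(a):=W_+(\tau a)-\tau^{3/4}W_-(a).
\]
The function $D$ is nonnegative on $(0,1/\tau]$ and nonincreasing on $(1/\tau,2)$. It therefore changes sign at most once, from positive to negative. Since $g(2-a)/(2-a)^{1/4}$ is positive and nondecreasing in $a$, it follows that $\int_0^2D(a)(2-a)^{1/4}\,da\ge0$. Undoing the substitution, we obtain
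\begin{equation}\label{eq:pure}
\int_0^1a^2(x-a)^{1/4}\,da+\frac45A(x-1)^{5/4}
\ge\frac{x^2}4\Big(\int_0^1a^2(2-a)^{1/4}\,da+\frac45\Big).
\end{equation}

By concavity, $(2-a)^{1/4}\ge1+(2^{1/4}-1)(1-a)$ on $[0,1]$. So the bracket on the right of \eqref{eq:pure} is at least $\frac13+\frac1{12}(2^{1/4}-1)+\frac45>\frac87$, and the right side exceeds $\frac27x^2$.

On the left, Jensen's inequality bounds the integral by $\frac13(x-\frac34)^{1/4}\le\frac x{12}+\frac3{16}$. Also,
\[
\big((x-1)(x-\tfrac14)\big)^{1/4}\le(x-\tfrac58)^{1/2}\le\tfrac25x+\tfrac38 .
\]
If $A<\frac{33}{40}(x-\frac14)^{1/4}$, the left side of \eqref{eq:pure} is therefore less than
\[
\frac x{12}+\frac3{16}+\frac{33}{50}(x-1)\Big(\frac25x+\frac38\Big)\le0.264x^2+0.067x-0.06 .
\]
This is less than $\frac27x^2$, since $0.021x^2-0.067x+0.06$ has no real zeros. The contradiction proves \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
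We prove \eqref{eq:key} at a point $x\in(0,T]$. The left side vanishes if $x\le b$, so let $y=x-b>0$.

Put $\theta=I^{3/4}\psi=(I^{3/4}\phi)''$. This function is nonnegative and vanishes on $(0,b)$. It is also nonincreasing on $(b,\infty)$. To see this, write
\[
\Gamma(\tfrac54)\,\phi(t)=t^{5/4}-bt^{1/4}+(b-t)_+t^{1/4}.
\]
The operator $I^{3/4}$ sends the first two terms to a quadratic polynomial, and the last term to a function that is CM on $(b,\infty)$. Hence $(I^{3/4}\phi)'''\le0$ there.

Since $\psi\ge0$, Lemma~\ref{lem:quadratic} gives
\[
(\psi*w*w)(x)\le\frac65\int_0^y\theta(x-a)\,w(a)\,da .
\]
By Lemma~\ref{lem:growth}, $W(a)/W(y)\ge a^2/y^2$ on $(0,y)$. Thus the probability measure $w(a)\,da/W(y)$ on $(0,y)$ is stochastically smaller than $2a\,da/y^2$. As $\theta(x-a)$ is nondecreasing in $a$,
\[
\int_0^y\theta(x-a)\,w(a)\,da\le\frac{2W(y)}{y^2}\int_0^y\theta(x-a)\,a\,da=\frac{2W(y)}{y^2}\,I^{3/4}\phi(x).
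\]
We have $\Gamma(\frac34)\Gamma(\frac54)=\pi/(2\sqrt2)$. The weight $u(1-u)^{-1/4}$ on $(0,1)$ has mass $\frac{16}{21}$ and mean $\frac8{11}$. The substitution $t=b+yu$ and Jensen's inequality give
\[
\frac{I^{3/4}\phi(x)}{y^2}
=\frac{2\sqrt2}\pi\int_0^1u(1-u)^{-1/4}\Big(\frac xy-1+u\Big)^{1/4}du
\le\frac{32\sqrt2}{21\pi}\Big(\frac xy-\frac3{11}\Big)^{1/4}.
\]
Finally, $\frac{12}5\cdot\frac{32\sqrt2}{21\pi}=1.646\ldots<\frac{33}{20}$. Together with \eqref{eq:growth}, this yields
\[
(\psi*w*w)(x)\le\frac{33}{20}\Big(\frac xy-\frac14\Big)^{1/4}W(y)\le2W(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the last assertion of the Main Theorem]
The class of weights grows with $c$, so we may assume $1/2<c<1$. Take
\begin{equation}\label{eq:counter}
g(t)=t^c\,e^{-2t+(t-1)_+}.
\end{equation}
Then $e^{2t}g(t)=t^c+v(t)$, where $v$ vanishes on $(0,1]$ and $v''$ is $\delta_1$ plus a locally bounded function. Consequently,
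\[
G(s-2)=\Gamma(1+c)\,s^{-1-c}\big(1+\widehat\sigma(s)\big),\qquad \sigma=\frac{I^{1-c}v''}{\Gamma(1+c)} .
\]
The function $\sigma$ vanishes on $(0,1)$ and is continuous on $(1,\infty)$. As $u\downarrow0$, we have $\sigma(1+u)\sim Cu^{-c}$ with $C>0$.

Expand $\log(1+\widehat\sigma)$ for large $s$. This shows that $-G'/G$ is the transform of $e^{-2t}k(t)$, where
\begin{equation}\label{eq:kcounter}
k(t)=1+c+t\sigma(t)-\tfrac t2(\sigma*\sigma)(t),\qquad 0<t<3.
\end{equation}
Now $(\sigma*\sigma)(2+u)\sim C'u^{1-2c}\to\infty$ as $u\downarrow0$. So $k<0$ on an interval to the right of $2$. By uniqueness of Laplace transforms, $-G'/G$ is not CM.
\end{proof}

\subsection{Proof of the ratio theorem}

The argument is a second-order, continuous version of Kaluza's induction \cite{Kaluza}.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
\emph{Reductions.} Let $h=f/g$. The convexity of $th(t)$ gives
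\[
h(t)=h(0^+)+\int(1-c/t)_+\,\rho(dc)
\]
with $\rho\ge0$. By linearity and approximation, it suffices to treat $h(t)=\eta t+h_0(t)$. Here $\eta>0$, and $h_0$ is smooth, bounded and zero near the origin, with $th_0(t)$ convex. Then $h'\ge0$ and $(th)''>0$.

Next, define $g_n$ by
\[
\kappa_{g_n}(t)=\min\{\kappa_g(t),\,-1+(nt-1)_+\},\qquad g_n(1)=g(1),\qquad g_n'(1)=g'(1).
\]
Then $g_n\le g$ and $g_n\to g$ pointwise. Keeping $h$ fixed and using dominated convergence, we may assume that $\kappa:=\kappa_g$ equals $-1$ near the origin. After multiplication by a constant, $g\in C^2[0,\infty)$ with $g(0)=0$ and $g'(0)=1$.

\emph{Positivity.} The Volterra equation $\nu+\nu*g''=f''$ has a unique continuous solution, and $\nu(0)=2\eta>0$. Integrating twice gives $\nu*g=f$. It is enough to show that $\nu>0$, since then $F/G=\widehat\nu$ by Tonelli's theorem. Suppose that $\nu$ has a first zero $x>0$.

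Put $\mu(t)=1/t-g'(t)/g(t)$. This function is nonincreasing, since $\mu'=-(1+\kappa)/t^2$. Define
\[
t_0=\sup\{t\le x:\kappa(t)<0\},\qquad \lambda=\mu(t_0),\qquad L=\Big(\frac d{dt}+\lambda\Big)^2 .
\]
The function $V=Lg/g=\kappa/t^2+(g'/g+\lambda)^2$ satisfies
\[
t^2\,dV=d\kappa+2\kappa\,(\lambda-\mu)\,dt .
\]
Both $\kappa$ and $\lambda-\mu$ are nonpositive on $(0,t_0)$ and nonnegative on $(t_0,x)$. So $V$ is nondecreasing on $(0,x]$.

From $f=\nu*g$ we get $Lf=\nu+\nu*Lg$, and hence
\[
Lf(x)-V(x)f(x)=\nu(x)-\int_0^x\nu(x-t)\big(V(x)-V(t)\big)g(t)\,dt\le0 .
\]
On the other hand, $f=hg$ and $\lambda\ge\mu(x)$ give
\[
Lf(x)-V(x)f(x)=g(x)\Big(\frac{(th)''(x)}x+2h'(x)\big(\lambda-\mu(x)\big)\Big)>0 .
\]
This contradiction shows that $\nu>0$.

\emph{Sharpness.} Let $a>2$, $g(t)=t^{a-1}e^{-t}$ and $f(t)=(1-1/t)_+\,g(t)$, so that $\kappa_g=1-a$. Then $e^xF(x)/G(x)\sim Cx^{a-2}\to\infty$ as $x\to\infty$. Suppose that $F/G=\widehat\nu$ with $\nu\ge0$. Since $\nu*g=f$ vanishes on $(0,1)$, the measure $\nu$ is carried by $[1,\infty)$. Then $e^x\widehat\nu(x)$ is nonincreasing, a contradiction.
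\end{proof}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Criterion~\ref{crit:ID}]
Under the first hypothesis, $-P'/P$ is CM by the Main Theorem. Under the second, it is CM by Theorem~\ref{thm:ratio} with $g=p$ and $f(t)=tp(t)$.
\end{proof}

\begin{proof}[Proof of Criterion~\ref{crit:SD}]
Let $\varphi(t)=tp'(t)/p(t)$. Since $\kappa_p(0^+)$ is finite, $\varphi(0^+)=-\kappa_p(0^+)$ exists. Put $a=1+\varphi(0^+)$ and $h=\varphi(0^+)-\varphi$. Then $th(t)$ is convex and is $o(t)$ at the origin, so $h\ge0$. The integrability of $p$ forces $a>0$, and hence $tp(t)\to0$ as $t\downarrow0$. Also, $1/t-p'/p$ is nonincreasing, so $h(t)=O(t)$ at infinity.

Take $f=hp$. From $(tp)'=ap-f$ we obtain
\[
B(x):=-\frac{xP'(x)}{P(x)}=a-\frac{F(x)}{P(x)} .
\]
By Theorem~\ref{thm:ratio}, $F/P$ is CM. Thus $B\ge0$ has a CM derivative, that is, $B$ is a Bernstein function. For $\alpha\in(0,1)$, it follows that
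\[
\frac{P(x)}{P(\alpha x)}=\exp\Big(-\int_\alpha^1B(ux)\,\frac{du}u\Big)
\]
is the exponential of minus a Bernstein function, and so is CM.
\end{proof}

\begin{proof}[Proof of Criterion~\ref{crit:AD}]
Theorem~\ref{thm:ratio} shows that $P_2/P_1$ is CM. It tends to $1$ at the origin, so it is the Laplace transform of a probability law.
\end{proof}

\begin{remark}
The criteria compare as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Source & Condition & Conclusion & Allows $p(0^+)=0$\\
\hline
\cite{Steutel70} & $\kappa_p\ge0$ & ID & no\\
\cite{MT} & $\kappa_p\ge0$, $tp'/p$ nonincreasing & SD & no\\
\cite{Kristiansen} & $p/t$ is CM & ID & yes\\
Criterion~\ref{crit:ID} & $\kappa_p\ge-1/4$ & ID & yes\\
Criterion~\ref{crit:SD} & $\kappa_p\ge-1$ nondecreasing, $t^2p'/p$ concave & SD & yes\\
\hline
\end{tabular}
\end{center}
\end{remark}

\section{Mixtures and perturbations}

\subsection{Weight check}

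Let $\mathcal S$ be the class of positive functions $g$ on $(0,\infty)$ for which $t^{-1/4}g(t)$ is log-convex. Sums and products of log-convex functions are log-convex. Hence $\mathcal S$ is a convex cone. It contains all log-convex functions, and it is stable under changes of scale and under multiplication by log-convex functions. It is also stable under $g\mapsto g(\cdot+u)$ for $u>0$, because $(1+u/t)^{1/4}$ is log-convex.

\subsection{Infinite divisibility}

\begin{corollary}\label{cor:mix}
Every mixture of probability densities from $\mathcal S$ is ID. In particular, if $X$ has a density in $\mathcal S$, then $XZ$ is ID for every independent $Z\ge0$. So is the conditional law of $X-u$ given $X>u$, for every $u>0$.
\end{corollary}

\begin{proof}
Finite mixtures and shifts remain in $\mathcal S$, so Criterion~\ref{crit:ID} applies to them. General mixtures, including the law of $XZ$, are weak limits of finite ones, and ID is preserved under weak limits.
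\end{proof}

Log-convexity can be destroyed by arbitrarily small smooth perturbations, as the exponential density shows. The next corollary says that ID survives such perturbations, with a bound that does not depend on the density.

\begin{corollary}\label{cor:perturb}
Let $p$ be a log-convex density, and let $\eta\in C^2(0,\infty)$ satisfy $t^2\eta''(t)\ge-1/4$. If $pe^\eta$ is integrable, then after normalization it is an ID density.
\end{corollary}

\begin{proof}
We have $e^\eta\in\mathcal S$, and hence $pe^\eta\in\mathcal S$.
\end{proof}

\subsection{Additive decomposition}

\begin{corollary}
Let $X$ have a density $p\in\mathcal S$, and suppose that $e^{\lambda t}t^{-1/4}p(t)$ is nonincreasing for some $\lambda>0$. Then there is an independent $Y\ge0$ such that $X+Y$ has the gamma density $\lambda^2te^{-\lambda t}$.
\end{corollary}

\begin{proof}
Apply part (ii) of the Main Theorem to $g(t)=e^{\lambda t}p(t)$ and shift the variable by $\lambda$. This shows that $\lambda^2/((x+\lambda)^2P(x))$ is CM. Its value at $0$ is $1$.
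\end{proof}

\section{Gamma densities with inverse gamma tails}

For $0<a<2\beta$, let $X_{a,\beta}$ have the density
\[
p_{a,\beta}(t)=C_{a,\beta}\times
\begin{cases}
t^{a-1}e^{-\beta t},&0<t\le1,\\
t^{a-1-2\beta}e^{-\beta/t},&t\ge1.
\end{cases}
\]
This density is of class $C^2$. It is not analytic, so it is not HCM and $p_{a,\beta}(t)/t$ is not CM. For $a>1$ it is not monotone, so the criteria of \cite{MT} do not apply either.

\subsection{Weight check}

Writing $p=p_{a,\beta}$, we have
\[
\kappa_p(t)=1-a+2\beta\Big(1-\frac1t\Big)_+,
\qquad
\frac{t^2p'(t)}{p(t)}=(a-1)t-\beta t^2+\beta(t-1)_+^2 .
\]
The first function is nondecreasing, and it is at least $-1$ exactly when $a\le2$. The second function is concave.

\subsection{Self-decomposability and additive decomposition}

\begin{proposition}
Let $0<a\le2$ and $a<a'<2\beta$. Then $X_{a,\beta}$ is SD, and $X_{a',\beta}$ has an AD over $X_{a,\beta}$.
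\end{proposition}

\begin{proof}
The first statement follows from Criterion~\ref{crit:SD}. The second follows from Criterion~\ref{crit:AD}, since $tp_{a',\beta}(t)/p_{a,\beta}(t)$ is a multiple of $t^{1+a'-a}$.
\end{proof}

\section{Further examples and boundaries of the method}

\subsection{Half-Cauchy and log-Cauchy distributions}

For $g(t)=1/(1+t^2)$, one finds
\[
\kappa_g(t)+\frac14=\frac{(3t^2-1)^2}{4(1+t^2)^2}\ge0 .
\]
So the half-Cauchy law lies on the boundary of $\mathcal S$. Its ID is due to Bondesson \cite{Bondesson87}, and it also follows from Kristiansen's theorem. Criterion~\ref{crit:ID} gives more: every density of the form $m(t)/(1+t^2)$ with $m$ log-convex is ID.

\begin{proposition}
If $C$ is a standard Cauchy variable and $\sigma\ge\sqrt2$, then $e^{\sigma C}Z$ is ID for every independent $Z\ge0$.
\end{proposition}

\begin{proof}
The density of $e^{\sigma C}$ is $p(t)=\sigma/(\pi t(\sigma^2+y^2))$, where $y=\log t$. Differentiation gives
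\[
4(\sigma^2+y^2)^2\Big(\kappa_p+\frac14\Big)
=y^2(5y^2+8y+8+2\sigma^2)+2\sigma^2(2y+1)^2+5\sigma^2(\sigma^2-2).
\]
The right side is nonnegative, so Corollary~\ref{cor:mix} applies.
\end{proof}

For $\sigma=\sqrt2$ we have $\kappa_p=y+O(y^2)$, so $p$ is not log-convex. Its poles $e^{\pm i\sqrt2}$ lie in the right half-plane, so neither Kristiansen's theorem nor the HCM criterion applies.

\subsection{Mixtures of gamma distributions of shape two}

The deformation of Section~2 also gives a short proof of the theorem in \cite{Kristiansen}. By weak approximation, it suffices to treat finite sums $P(s)=\sum_jc_j(s+a_j)^{-2}$ with $a_j,c_j>0$. Put
\[
P_\lambda(s)=\sum_jc_j\big(s+\max\{a_j,\lambda\}\big)^{-2},\qquad z=s+\lambda,\qquad d_j=(a_j-\lambda)_+ .
\]
Then $zP_\lambda=\sum_jc_j/(z+2d_j+d_j^2/z)$ has positive real part for $\re z>0$, and so does its reciprocal. By Lemma~\ref{lem:herglotz},
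\[
-\partial_\lambda\log P_\lambda=\frac{2\sum_{a_j<\lambda}c_j}{z^2\cdot zP_\lambda}
\]
is CM in $s$. Integrate over $\min a_j<\lambda<\max a_j$ and differentiate in $s$. This shows that $-P'/P$ is $2/(s+\max a_j)$ plus a CM function.

\subsection{Scope and limitations}

Let $c_*$ be the supremum of all $c$ such that every density $p$ with $t^{-c}p(t)$ log-convex is ID. Steutel's theorem says that $c_*\ge0$, and the Main Theorem gives
\[
\tfrac14\le c_*\le\tfrac12 .
\]
The obstruction in \eqref{eq:kcounter} disappears at $c=1/2$. We conjecture that $c_*=1/2$, but we have not proved this. The numerical estimates behind Lemma~\ref{lem:key} leave little room beyond $1/4$.

Densities in $\mathcal S$ need not be SD. For the weight \eqref{eq:counter} with $c=1/4$, formula \eqref{eq:kcounter} still holds and shows that $k$ is unbounded to the right of $1$. Self-decomposability would require $e^{-2t}k(t)$ to be nonincreasing.

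Finally, Theorem~\ref{thm:ratio} complements the theorem of \cite{MT} and does not contain it. It admits weights behaving like $t^{a-1}$ at the origin for all $a\le2$, rather than $a\le1$, but it asks more of $\kappa_g$ and of $f/g$. We do not know a comparable criterion of finite order for $a>2$.

\end{document}
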